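\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\udc}{\lceil d\chi\rceil}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\vp}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\wick}[1]{\mathopen{:}#1\mathclose{:}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\sign}{sign}
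\DeclareMathOperator{\Ar}{Ar}

\title{Euler Integrals of Gaussian Random Fields:\\
Arbitrary Means and Fluctuations without Mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the expected Euler integral of a Gaussian related field with an
arbitrary mean, by proving a non-centered Gaussian kinematic formula.
Differentiating in the mean gives the Wiener chaos expansion of the Euler
integral of a stationary field over a polytope in $\R^d$, and shows that its
first $d$ components live on the boundary. We deduce a central limit theorem,
with a nonzero variance of volume order, for every non-constant stationary
isotropic $C^2$ field in dimension $d\ge2$. No decay of correlations is assumed.
Without isotropy the theorem holds under an $L^{d+1}$ condition, and the
exponent $d+1$ is optimal. The same limit law holds for the Euler
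characteristic of the persistent homology.
\end{abstract}

\noindent\emph{AMS subject classifications:} 60G15, 60G60, 60F05, 55N31.\\
\emph{Keywords:} Euler integral, Gaussian kinematic formula, Wiener chaos,
central limit theorem, persistent homology.

\section{Introduction}

Because the Euler characteristic $\chi$ is finitely additive, functions can be
integrated against it. The upper Euler integral $\int_M\phi\udc$ of Baryshnikov
and Ghrist \cite{BG} does this for real valued functions. For a Morse function
on a closed manifold it is the sum of the critical values, with signs given by
the Morse indices.

Bobrowski and Borman \cite{BB} found its mean for Gaussian related fields. Let
$f:M\to\R^k$ have independent, identically distributed, centered Gaussian
components of unit variance. For $G:\R^k\to\R$ and $D_u=G^{-1}(-\infty,u]$,
their main theorem \cite[Theorem 4.1]{BB} reads
\begin{equation}\label{eq:BB}
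\E\int_M G(f)\udc=\chi(M)\,\E G(f)
-\sum_{j\ge1}(2\pi)^{-j/2}\LL_j(M)\int_\R\MM_j(D_u)\,du ,
\end{equation}
where $\LL_j$ are the Lipschitz--Killing curvatures and $\MM_j$ the Gaussian
Minkowski functionals. For $G(y)=y$ the right side collapses to
$-\LL_1(M)/\sqrt{2\pi}$. The proof rests on the Gaussian kinematic formula
(GKF) of Taylor and Adler \cite{T,AT}.

Our first result, Theorem \ref{thm:main}, extends both \eqref{eq:BB} and the
Euler characteristic case of the GKF to $f+h$, where $h:M\to\R^k$ is an
arbitrary $C^2$ function. It allows any $k$ and stratified $M$ and $D_u$. For
real valued fields it also removes the assumption of constant variance. The
closest earlier formulas that we know of are those of Cheng \cite{Ch} for
certain non-centered real fields, of Kuriki, Takemura and Taylor \cite{KTT}
for centered real fields of varying variance, and of Panigrahi, Taylor and
Vadlamani \cite{PTV} for heterogeneous components. In another direction, Wright
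\cite{W} extended \eqref{eq:BB} to Hadwiger integrals.

By the Cameron--Martin theorem, the expectations for all shifts $h$ determine
the random variable itself. Take a stationary real field on $\R^d$ and a convex
polytope $P$. Theorem \ref{thm:chaos} gives every Wiener chaos component of
$\int_Pf\udc$ in closed form, and shows that \emph{the $q$-th component,
$q\ge1$, is an integral over the faces of dimension less than $q$}. So the
cancellation which leaves only $\LL_1$ in the mean continues beyond the mean.
The interior of $P$ first appears at order $d+1$.

This has a strong effect on the fluctuations. We prove in Theorem
\ref{thm:clt} that for \emph{every} non-constant stationary isotropic Gaussian
field with $C^2$ paths on $\R^d$, $d\ge2$, there is $\sigma\in(0,\infty)$ with
\begin{equation}\label{eq:cltintro}
\frac{\int_{LP}f\udc-\E\int_{LP}f\udc}{\sqrt{\vol(LP)}}
\longrightarrow\mathcal N(0,\sigma^2)\qquad(L\to\infty)
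\end{equation}
in total variation. Random waves are included, and so are fields whose
correlations decay arbitrarily slowly or not at all. For anisotropic fields we
obtain \eqref{eq:cltintro} under an $L^{d+1}$ condition on derivatives of the
covariance. Theorem \ref{thm:sharp} shows that no larger exponent will do, and
that the isotropic statement is false for $d=1$.

The best previous result known to us is that of Naitzat and Adler \cite{NA},
which builds on work of Estrade and Le\'on \cite{EL}. They prove convergence in
distribution on cubes. They assume that the covariance and its derivatives up
to order four are integrable, and they also require a nondegenerate $2$-jet, a
modulus of continuity for the fourth derivatives, and a third moment for the
number of critical points. We need none of the last three conditions. For a
bound $O(|x|^{-\beta})$ on the covariance and its derivatives, their theorem
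needs $\beta>d$, while ours needs $\beta>d/(d+1)$, and nothing under isotropy
when $d\ge2$. Limit theorems for other local functionals with non-integrable
covariance appear in \cite{MN,Ga,Gr}. There the normalization, or even the
type of the limit, can depend on the spectrum.

Several tools are borrowed. Double forms, and the use of an independent copy of
the field as a Morse function, come from \cite{T,AT}. The normal approximation
is the Malliavin--Stein form \cite{NP} of the Breuer--Major argument \cite{BM}.
Combining Kac--Rice bounds near the diagonal with chaos bounds away from it is
also done in \cite{ST}. Two-point functions of signed critical points were
studied by Foltin \cite{Fo}. Our limit theorems concern $G(y)=y$ only, and we
prove no rate of convergence.

\section{The Euler Integral and Morse Theory}\label{sec:morse}

As in \cite{BB}, the upper Euler integral of a continuous function $\phi$ on a
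compact space $M$ is
\begin{equation}\label{eq:def}
\int_M\phi\udc=\int_\R\bigl(\chi(M)\ind_{\{u>0\}}-\chi(\phi\le u)\bigr)\,du .
\end{equation}
We use this definition whenever the integrand is defined for almost every $u$
and is integrable.

\subsection{Stratified Spaces}

Let $M$ be a compact subset of a $d$-dimensional Riemannian manifold
$\widetilde M$, and let $D\subset\R^k$ be closed. Both are regular stratified
spaces in the sense of \cite[Definition 9.2.2]{AT}. Manifolds with corners and
polytopes are examples. For $F:\widetilde M\to\R^k$ and a fixed vector
$\lambda\in\R^k$ we write $F_\lambda=\langle F,\lambda\rangle$. We use the
following facts from stratified Morse theory; see \cite{GM} and
\cite[Sections 9.2--9.3]{AT}.

\begin{enumerate}
\item[(S1)] Such a space $A$ is Whitney stratified by $C^2$ manifolds. A normal
vector to a stratum is \emph{degenerate} if it is orthogonal to a limit of
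tangent spaces of another stratum. Degenerate vectors form a null set. Every
other normal vector $\nu$ has a normal Morse index $\alpha_A(\nu)\in\mathbb Z$.
This index is bounded and invariant under positive scaling. Our sign convention
makes $\alpha_A$ the indicator of the outer normal cone when $A$ is convex.
\item[(S2)] Let $A$ be compact and let $\phi$ be $C^2$. Suppose that at each
critical point $x$ of each restriction $\phi|_S$ to a stratum, the Hessian is
nonsingular and $-\nabla\phi(x)$ is not degenerate. Then these points are finite
in number, and
$\chi(A)=\sum_x\alpha_A(-\nabla\phi(x))\sign\det\nabla^2(\phi|_S)(x)$.
\item[(S3)] Let $F$ be $C^2$, and suppose that its restriction to each stratum
$S$ of $M$ is transverse to each stratum $T$ of $D$. Then (S2) applies to
$A=M\cap F^{-1}D$, with strata $S\cap F^{-1}T$. Each normal vector is uniquely
$\nu+\nabla F_\lambda$, with $\nu$ normal to $S$ and $\lambda$ normal to $T$.
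If neither $\nu$ nor $\lambda$ is degenerate, then neither is this vector, and
its index is $\alpha_M(\nu)\alpha_D(\lambda)$.
\end{enumerate}

For a normal vector $\nu$ to a stratum, let
$W_\nu(X,Y)=-\langle\nu,\nabla_XY\rangle$ be the Weingarten form. For a unit
normal, its eigenvalues $\kappa_a$ are the principal curvatures. We write
$\int_{n(A)}$ for the sum, over strata of positive codimension, of the integral
over the stratum and its unit normal spheres, with weight $\alpha_A$. We fix
$\tau<1/2$ and assume throughout that
\begin{equation}\label{eq:integrable}
\int_{|n(M)|}\prod_a(1+|\kappa_a|)<\infty,\qquad
\|D\|:=\int_{|n(D)|}e^{-\tau|y|^2}\prod_a(1+|\kappa_a|)<\infty ,
\end{equation}
where $|n(A)|$ indicates the weight $|\alpha_A|$. These conditions make the
integrals defining $\LL_j(M)$ and $\MM_j(D)$ absolutely convergent.

\subsection{Double Forms}

For a Euclidean space $V$, the double forms
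$\bigoplus_p\Lambda^pV^*\otimes\Lambda^pV^*$ form a commutative algebra under
$(a\otimes b)(a'\otimes b')=(a\wedge a')\otimes(b\wedge b')$. Bilinear forms
are its elements of degree one. They are nilpotent, so power series in them are
finite sums. For a covector $w$ we abbreviate $w\otimes w$ to $w^2$. The square
of this element is zero.

Let $[\omega]_V$ be the coefficient of $\mathrm{vol}\otimes\mathrm{vol}$ in
$\omega$. For a symmetric bilinear form $B$,
\begin{equation}\label{eq:berezin}
[e^B]_V=\det B,\qquad
[e^Bw_1^2\cdots w_c^2]_V=\det\bigl(\langle w_a,w_b\rangle\bigr)
\det\bigl(B|_{\bigcap_b\ker w_b}\bigr).
\end{equation}
In particular $[e^Bw^2]_V=w^T\adj(B)w$, where $\adj$ is the adjugate. If $B$ is
centered Gaussian, commutativity gives $\E e^B=e^{\E B^2/2}$. On a stratum $S$,
the symbol $[\omega]_S$ means that $\omega$ is first restricted to $T_xS$.

\section{Gaussian Random Fields and the Kinematic Formula}\label{sec:gkf}

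Let $f_0,f_1,\dots,f_k$ be independent copies of a centered, unit variance
Gaussian field on $\widetilde M$, with $C^2$ paths and a nondegenerate
differential at each point. Put $f=(f_1,\dots,f_k)$. We give $\widetilde M$ the
induced metric $g=\E\,df_0\otimes df_0$, and we set
$\Omega=\frac12\E(\nabla^2f_0)^2$. Up to a sign convention, $\Omega$ is the
curvature tensor of $g$.

At a fixed point, $\nabla f_0$ is standard Gaussian and independent of
$(f_0,\nabla^2f_0)$, and $\nabla^2f_0+f_0g$ is independent of $f_0$
\cite[Section 12.2]{AT}. Hence
\begin{equation}\label{eq:hess}
\E e^{\nabla^2f_0}=e^\Omega,\qquad
\E\bigl[e^{\nabla^2f_0}\bigm|f_0\bigr]=e^{\Omega-f_0g-g^2/2}.
\end{equation}

Let $\vp_n$ be the standard Gaussian density in dimension $n$. For a vector
field $v$ and a field of double forms $\omega$, define
\begin{equation}\label{eq:Lambda}
\Lambda(v;\omega)=\sum_S\int_S\int_{T_x^\perp S}\alpha_M(\nu)\,
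\vp_d(\nu+v(x))\,\bigl[e^{\Omega+W_\nu}\omega\bigr]_S\,d\nu\,dx ,
\end{equation}
where $S$ runs over all strata of $M$. Passing to polar coordinates in $\nu$
gives the defining formula of the Lipschitz--Killing curvatures
\cite[Sections 10.7 and 12.4]{AT}:
\begin{equation}\label{eq:LK}
\Lambda(0;g^j)=j!\,(2\pi)^{-j/2}\LL_j(M).
\end{equation}
The Gaussian Minkowski functionals are the coefficients of the Gaussian tube
formula \cite[Section 10.9]{AT}. That is, $\MM_0(D)$ is the Gaussian measure of
$D$, and
\begin{equation}\label{eq:tube}
\sum_{j\ge1}\MM_j(D)\frac{\e^{j-1}}{(j-1)!}
=\int_{n(D)}\vp_k(y+\e\eta)\,\e^{k-1-m}\prod_{a=1}^m(1+\e\kappa_a)
\end{equation}
as power series in $\e$. Here $y$ lies in a stratum of dimension $m$, and $\eta$
is a unit normal at $y$. The GKF states that
$\E\chi(M\cap f^{-1}D)=\sum_j(2\pi)^{-j/2}\LL_j(M)\MM_j(D)$.

\section{The Euler Integral of a Non-centered Field}\label{sec:mean}

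Let $h:\widetilde M\to\R^k$ be $C^2$, and put $F=f+h$. Given $(y,\eta)$ as in
\eqref{eq:tube}, choose an orthonormal basis $e_1,\dots,e_k$ of $\R^k$ such that
$e_1,\dots,e_m$ are the principal directions and $e_k=\eta$. Write
$h_a=\langle h,e_a\rangle$ and $g_a=g+dh_a^2$. For $0\le\rho\le1$ define
\[
\omega_{y,\eta,\rho}=\bigl(g+(1-\rho^2)\,dh_\eta^2\bigr)\,
e^{\rho\nabla^2h_\eta}\,\vp_k(y-h+\rho g\eta)
\prod_{a=1}^m(1+\rho\kappa_ag_a)\prod_{a=m+1}^{k-1}\rho g_a ,
\]
where $\vp_k(z+\rho g\eta)$ stands for
$\vp_k(z)e^{-\rho\langle z,\eta\rangle g-\rho^2g^2/2}$. Set
\[
\KK_h(D)=\int_{n(D)}\int_0^1
\Lambda\bigl(\rho\nabla h_\eta;\,\omega_{y,\eta,\rho}\bigr)\,d\rho .
\]
Finally, a bar denotes Gaussian smoothing, so that $\overline G=G*\vp_k$.

\begin{theorem}\label{thm:main}
With the assumptions above,
\begin{equation}\label{eq:ncgkf}
\E\chi\bigl(M\cap(f+h)^{-1}D\bigr)
=\Lambda\bigl(0;\overline{\ind_D}\circ h\bigr)+\KK_h(D).
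\end{equation}
Let $G:\R^k\to\R$ be continuous, with $|G(y)|e^{-\tau|y|^2}$ integrable. Suppose
that $D_u=G^{-1}(-\infty,u]$ is a regular stratified space for almost every $u$,
and that $\int_\R\|D_u\|\,du<\infty$. Then the Euler integral of $G(f+h)$ is an
integrable random variable, and
\begin{equation}\label{eq:main}
\E\int_MG(f+h)\udc=\Lambda\bigl(0;\overline G\circ h\bigr)
-\int_\R\KK_h(D_u)\,du .
\end{equation}
\end{theorem}

The integrability conditions on $G$ serve to exchange the expectation with the
integral in $u$, a step that \eqref{eq:BB} also requires. When $h=0$, the form
$\omega_{y,\eta,\rho}$ is $g$ times the integrand of \eqref{eq:tube} at
$\e=\rho g$. Integrating in $\rho$ gives
$\KK_0(D)=\sum_{j\ge1}\MM_j(D)\Lambda(0;g^j)/j!$. By \eqref{eq:LK}, formula
\eqref{eq:ncgkf} is then the GKF, and \eqref{eq:main} is \eqref{eq:BB}.

The proof uses a form of Bulinskaya's lemma; compare \cite{AAL}.

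\begin{lemma}\label{lem:bul}
Let $Z$ be a random $C^1$ map from an $n$-manifold to $\R^{n'}$, whose values
have locally uniformly bounded densities. Almost surely, $Z$ has no zeros if
$n'>n$, and only nondegenerate zeros if $n'=n$.
\end{lemma}

\begin{proof}
In a relatively compact chart, $\e^{-n'}\vol\{|Z|<\e\}$ has bounded expectation.
Rescaling by $\e$ about a zero of the excluded kind shows that such a zero
makes this quantity tend to infinity as $\e\to0$. Apply Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We apply (S2) to $f_0$ on $M\cap F^{-1}D$. Fix a stratum $S$ of $M$ of dimension
$j$ and a stratum $T$ of $D$ of dimension $m$, and put $c=k-m$.

\emph{Step 1: the critical points.} Transversality fails exactly when
$(F(x)-y,\,dF_\eta|_{T_xS})=0$ for some $x\in S$, some $y\in T$ and some unit
normal $\eta$ at $y$. These are $j+k$ equations in $j+k-1$ variables. By Lemma
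\ref{lem:bul} they almost surely have no solution.

The triples $(x,y,\lambda)$ with $x\in S$, $y\in T$ and $\lambda\perp T_yT$ form
a manifold of dimension $j+k$. On it consider
\[
Z(x,y,\lambda)=\bigl(F(x)-y,\ d(f_0+F_\lambda)|_{T_xS}\bigr).
\]
This is a $C^1$ Gaussian field with nondegenerate values. Its zeros correspond
to the critical points of $f_0$ on $S\cap F^{-1}T$. At a zero,
$-\nabla f_0=\nu+\nabla F_\lambda$ with $\nu$ normal to $S$. Write
$\lambda=r\eta$ with $r=|\lambda|$. By the Lagrange multiplier rule, the Hessian
of the restricted function is the restriction to
$T_xS\cap\bigcap_{b>m}\ker dF_b$ of
\[
B=\nabla^2(f_0+F_\lambda)+W_\nu+r\sum_{a\le m}\kappa_a\,dF_a^2 .
\]
When $y$ moves with velocity $Y$, the tangential velocity of $\lambda$ is
$W_\lambda Y$. So eliminating the $y$ variables from $DZ$ leaves the matrix $B$
bordered by $dF_{m+1},\dots,dF_k$. By \eqref{eq:berezin}, the sign of the
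Hessian determinant times $|\det DZ|$ is $[e^B\prod_{b>m}dF_b^2]_S$.

All the Hessians are nonsingular by Lemma \ref{lem:bul}. We now use the weighted
Kac--Rice formula \cite[Theorems 6.2 and 6.4]{AW}. It extends to Borel functions
of the $2$-jet by a monotone class argument. It shows that almost surely no zero
has a degenerate $\nu$ or $\lambda$, since these form null sets. So (S2) and
(S3) apply, and the expected contribution of $(S,T)$ is
\begin{equation}\label{eq:KR}
\int_S\int_T\int_{T_y^\perp T}\alpha_D(\lambda)\,p_Z(0)\,
\E\Bigl[\alpha_M(\nu)\Bigl[e^B\prod_{b>m}dF_b^2\Bigr]_S\Bigm|Z=0\Bigr]
\,d\lambda\,dy\,dx ,
\end{equation}
where $p_Z$ is the density of $Z(x,y,\lambda)$. If $c=0$ then $\lambda=0$. By
\eqref{eq:hess}, these terms add up to $\Lambda(0;\overline{\ind_D}\circ h)$.

\emph{Step 2: the Gaussian computation.} Let $c\ge1$. Put $s=\sqrt{1+r^2}$ and
$\rho=r/s$, so that $1-\rho^2=s^{-2}$ and $d\rho=s^{-3}dr$. The fields
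\[
\zeta=(f_0+rf_\eta)/s,\qquad\zeta'=(f_\eta-rf_0)/s
\]
are independent copies of $f_0$, and $f_\eta=\rho\zeta+\zeta'/s$. They are
independent of the components $f_a=\langle f,e_a\rangle$ with $a<k$. Write
$\nu=s\nu'$. The condition $Z=0$ says that $f(x)=y-h(x)$ and that
$\nu'=-\nabla\zeta-\rho\nabla h_\eta$ is normal to $S$. The density $p_Z(0)$
times the conditional law of $\nu'$ is therefore
\[
s^{-j}\,\vp_k(y-h)\,\vp_d(\nu'+\rho\nabla h_\eta)\,d\nu'.
\]
Moreover
\[
B/s=\nabla^2\zeta+\rho\nabla^2h_\eta+W_{\nu'}+\rho\sum_{a\le m}\kappa_a\,dF_a^2 .
\]
Only the part of $e^B$ of degree $j-c$ contributes to \eqref{eq:KR}, so
replacing $B$ by $B/s$ extracts a factor $s^{j-c}$.

Given $Z=0$ and $\nu'$, the variables $\nabla^2\zeta$, $d\zeta'$ and $df_a$ for
$a<k$ are independent. We compute their contributions in turn.
\begin{itemize}
\item For $a<k$ we have $\E\,dF_a^2=g_a$. For $a\le m$ this gives
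$\E e^{\rho\kappa_adF_a^2}=1+\rho\kappa_ag_a$.
\item On $T_xS$ we have $d\zeta=-\rho\,dh_\eta$, so
$dF_\eta=s^{-1}(d\zeta'+s^{-1}dh_\eta)$. Hence
$\E\,dF_\eta^2=s^{-2}\bigl(g+(1-\rho^2)dh_\eta^2\bigr)$.
\item The value $\zeta(x)$ is Gaussian with mean $\rho\langle y-h,\eta\rangle$
and variance $1-\rho^2$. By \eqref{eq:hess},
$\vp_k(y-h)\,\E e^{\nabla^2\zeta}=e^\Omega\vp_k(y-h+\rho g\eta)$.
\end{itemize}
Since $d\lambda=r^{c-1}dr\,d\eta$, the scalar factors combine to
\[
s^{-j}s^{j-c}s^{-2}r^{c-1}\,dr=\rho^{c-1}\,d\rho .
\]
The power $\rho^{c-1}$ supplies one factor $\rho$ for each $a$ with $m<a<k$.
Thus the terms with $c\ge1$ add up to $\KK_h(D)$.

The integrand has degree at most one in each principal curvature of $S$ and of
$T$. It is otherwise polynomially bounded in $y$ and $\nu'$ against the Gaussian
weights. So the same computation with absolute values, together with
\eqref{eq:integrable}, bounds the expected sum of the absolute contributions
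with $c\ge1$ by a constant times $\|D\|$. This justifies the summation and
proves \eqref{eq:ncgkf}.

\emph{Step 3: the Euler integral.} Let $p$ run over the critical points of $f_0$
on $M$, and let $\iota(p)$ be their contributions in (S2). Then
$\sum_p\iota(p)=\chi(M)$. For almost every $u$, almost surely,
\[
\chi(G(F)\le u)=\sum_p\iota(p)\ind_{\{G(F(p))\le u\}}+N_u ,
\]
where $\E N_u=\KK_h(D_u)$ and $\E|N_u|\lesssim\|D_u\|$. By \eqref{eq:def}, the
Euler integral equals $\sum_p\iota(p)G(F(p))-\int N_u\,du$. The points $p$ are
independent of $F$, so the first sum has mean $\Lambda(0;\overline G\circ h)$.
Fubini's theorem gives \eqref{eq:main}.
\end{proof}

\subsection{Real Valued Fields}

When $k=1$ the theorem also covers varying variance. Let $X$ be any real
Gaussian field with $C^2$ paths such that $(X(x),dX(x))$ is nondegenerate at
each point. Write $X=a+bf$, where $a$ is the mean and $b$ the standard
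deviation. Then $\{X\le u\}=\{f+(a-u)/b\le0\}$. So $\E\chi(X\le u)$ is given by
\eqref{eq:ncgkf}, with $D=(-\infty,0]$ and $h=(a-u)/b$.

For $G(y)=y$, the only normal to $D_u$ with nonzero index is $\eta=1$, and
$\int_\R\vp_1(u-h+\rho g)\,du=1$. This gives the following formula.

\begin{corollary}\label{cor:real}
For $k=1$, the expectation $\Phi(h):=\E\int_M(f+h)\udc$ equals
\[
\Lambda(0;h)-\int_0^1\Lambda\Bigl(\rho\nabla h;\,
\bigl(g+(1-\rho^2)dh^2\bigr)e^{\rho\nabla^2h}\Bigr)\,d\rho .
\]
\end{corollary}

\section{The Chaos Expansion of the Euler Integral}\label{sec:chaos}

From now on $f$ is a real, centered, stationary Gaussian field on $\R^d$ with
$C^2$ paths. Its covariance $C(x)=\int e^{i\xi\cdot x}\mu(d\xi)$ is then $C^4$.
Put
\[
K(x)=-\nabla^2C(x),\qquad\psi(x)=\max_{2\le|\alpha|\le4}|\partial^\alpha C(x)| .
\]
In this section we assume that $C(0)=1$, $K(0)=I$, and $\psi(x)\to0$ as
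$|x|\to\infty$. The metric $g$ is then Euclidean. Also $\Omega=0$, because
$\E\,\partial_{ab}f\,\partial_{cd}f$ is symmetric in all four indices.

Let $P$ be a compact convex polytope with nonempty interior, and write
$X_P=\int_Pf\udc$. Its strata are its relatively open faces $S$, and we denote
the top one by $P$ as well. Let $E_S$ be the tangent space of $S$, let $N_S$ be
its outer normal cone, and let $\nabla_S$ denote differentiation along $E_S$.
The function
\[
\gamma_S(v)=\int_{N_S}\vp_d(v+\nu)\,d\nu
\]
is entire. We write $\gamma_S^{[n]}$ for its homogeneous Taylor polynomial of
degree $n$. Note that $\gamma_P=\vp_d$, and that at a vertex $\gamma_S(0)$ is
the external angle.

Let $\mathcal H$ be the Cameron--Martin space of $f$, let $I_q$ be the multiple
Wiener integrals, and let colons denote Wick products \cite{J}.

\begin{theorem}\label{thm:chaos}
The variable $X_P$ is square integrable. Its Wiener chaos components are
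\[
X_0=-\frac{\LL_1(P)}{\sqrt{2\pi}},\qquad
X_1=\sum_{\text{vertices }p}\gamma_{\{p\}}(0)f(p),
\]
and, for $q\ge2$,
\begin{equation}\label{eq:chaos}
X_q=-\frac1{q(q-1)}\sum_{j=1}^{q-1}\ \sum_{\dim S=j}\int_S
\wick{\gamma_S^{[q-j-1]}(\nabla f)\;\nabla_Sf^T\adj(\nabla_S^2f)\nabla_Sf}\,dx .
\end{equation}
In particular, the interior of $P$ contributes only when
$q\in\{d+1,d+3,\dots\}$.
\end{theorem}

A second feature of \eqref{eq:chaos} is as important to us: it contains only
derivatives of $f$. We prove the theorem by differentiating $\Phi$ twice and
then bounding the resulting series.

\subsection{Derivatives in the Mean}

For $C^2$ functions $h,w,w'$ on $\R^d$ set
\begin{align*}
\cA_h(w)&=\sum_S\int_S\gamma_S(\nabla h)\,w\det\nabla_S^2h,\qquad
\cB_h=\sum_{\dim S\ge1}\int_S\gamma_S(\nabla h)\tr\adj\nabla_S^2h,\\
\cE_h(w,w')&=\sum_{\dim S\ge1}\int_S\gamma_S(\nabla h)\,
\nabla_Sw^T\adj(\nabla_S^2h)\nabla_Sw'.
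\end{align*}

\begin{lemma}\label{lem:deriv}
For $M=P$ we have $D\Phi(h)[w]=\cA_h(w)$ and
$D^2\Phi(h)[w,w']=-\cE_h(w,w')$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the nearest point projection onto $P$. Consider the normal map of
\cite{R}, namely $Z(x)=x-\Pi x+\nabla h(\Pi x)$. It is Lipschitz, and $Z(x)-x$
is bounded. On $S+N_S$, the derivative $D\Pi$ is the orthogonal projection onto
$E_S$, and $DZ$ is block triangular with diagonal blocks $\nabla_S^2h$ and $I$.
Write $J=\vp_d(Z)\det DZ$. With all integrals taken over $\R^d$,
\begin{gather*}
\cA_h(w)=\int(w\circ\Pi)\,J,\qquad\cB_h=\int\vp_d(Z)\tr(\adj(DZ)D\Pi),\\
\cE_h(w,w')=\int\vp_d(Z)\,\nabla(w\circ\Pi)^T\adj(DZ)\,(\nabla w'\circ\Pi).
\end{gather*}

Piola's identity says that $\int\tr(\adj(DZ)DV)=0$ for every Lipschitz vector
field $V$ such that $V$ and $DV$ decay rapidly. Taking $V=\vp_d(Z)\Pi$ gives
$\cB_h=\int(\Pi\cdot Z)J$. Now perturb $h$ in the direction $w'$, so that
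$\dot Z=\nabla w'\circ\Pi$. For a Lipschitz function $b$, taking
$V=b\,\vp_d(Z)\dot Z$ gives
\begin{equation}\label{eq:piola}
\int b\,\dot J=-\int\vp_d(Z)\,\nabla b^T\adj(DZ)\dot Z .
\end{equation}
With $b=w\circ\Pi$, this shows that $\cA_h(w)$ has derivative $-\cE_h(w,w')$.

Next take $b=\Pi\cdot Z$. Since $(x-\Pi x)^TD\Pi=0$, we have
$\nabla b^T=\nabla(h\circ\Pi)^T+\Pi^TDZ$. In \eqref{eq:piola} the second term
contributes $-\int(\Pi\cdot\dot Z)J$, which cancels $\int\dot b\,J$. So $\cB_h$
has derivative $-\cE_h(h,w')$.

Put $\cE(\rho)=\cE_{\rho h}(h,h)$. The two derivatives just found give
\[
\cA_h(h)=\cA_0(h)-\int_0^1\cE(\rho)\,d\rho,\qquad
\int_0^1\cB_{\rho h}\,d\rho=\cB_h+\int_0^1\rho^2\cE(\rho)\,d\rho ,
\]
the second by integration by parts. Corollary \ref{cor:real} now becomes
\[
\Phi(h)=\cA_0(h)-\int_0^1\bigl(\cB_{\rho h}+(1-\rho^2)\cE(\rho)\bigr)d\rho
=\cA_h(h)-\cB_h .
\]
Hence $D\Phi(h)[w]=\cA_h(w)-\cE_h(h,w)+\cE_h(h,w)=\cA_h(w)$. One more
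differentiation finishes the proof.
\end{proof}

For a face $S$ of dimension $j\ge1$ and for $q>j$, let
\[
U_{S,q}(x)=\wick{\gamma_S^{[q-j-1]}(\nabla f(x))\adj\nabla_S^2f(x)} .
\]
This is a matrix with entries $I_{q-2}(u_{ab}(x))$, where the $u_{ab}(x)$ are
symmetric tensors. Let $\ell_a(x)\in\mathcal H$ represent the derivative at $x$
along the $a$-th vector of an orthonormal basis of $E_S$. Define
\[
\Theta_{S,q}=-\frac1{q(q-1)}\sum_{a,b}\int_S
u_{ab}(x)\otimes\ell_a(x)\otimes\ell_b(x)\,dx,\qquad
\Theta_q=\sum_S\Theta_{S,q},
\]
with $\Theta_{S,q}=0$ for $q\le j$. The right side of \eqref{eq:chaos} is
$I_q(\Theta_q)$.

The function $\Phi$ is entire on finite dimensional subspaces. Let $\Phi_q$ be
its Taylor term of degree $q$. By Lemma \ref{lem:deriv}, for
$h,w,w'\in\mathcal H$,
\[
q(q-1)\langle\Theta_q,h^{\otimes(q-2)}\otimes w\otimes w'\rangle
=D^2\Phi_q(h)[w,w'].
\]
It follows that $\Theta_q$ is \emph{symmetric}, although the individual
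$\Theta_{S,q}$ need not be, and that
$\Phi_q(h)=\langle\Theta_q,h^{\otimes q}\rangle$.

\subsection{The Two-Point Function}

Let $K_S$ be the compression of $K$ to $E_S$. Directly from the definitions,
\begin{equation}\label{eq:v}
v_{S,q}:=q!\,\|\Theta_{S,q}\|^2=\frac1{q(q-1)}\int_S\int_S\Gamma_{S,q}(x-y)\,dx\,dy,
\end{equation}
where
\[
\Gamma_{S,q}(x)=\E\tr\bigl(U_{S,q}(0)K_S(x)U_{S,q}(x)K_S(x)\bigr).
\]
For $0\le t<1$ let $f^t=tf+\sqrt{1-t^2}f'$, where $f'$ is an independent copy of
$f$. Write
\[
V=\nabla f(0),\quad H=\nabla^2f(0),\quad V'=\nabla f^t(x),\quad H'=\nabla^2f^t(x).
\]
A subscript $S$ denotes restriction to $E_S$, and $\perp$ denotes the normal
component.

\begin{lemma}\label{lem:two}
Let $S$ be a face of dimension $j\ge1$.
\begin{enumerate}
\item[(a)] For every unit vector $\theta$, the Gaussian vector $H\theta$ is
nondegenerate. Moreover $1-\|K(x)\|\gtrsim\min(|x|^2,1)$, in operator norm.
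\item[(b)] The series $\Gamma_S^t(x)=\sum_qt^{q-2}\Gamma_{S,q}(x)$ converges
uniformly in $x$, and
\begin{equation}\label{eq:Gamma}
\Gamma_S^t(x)=p_t(x)\,\E\Bigl[\ind_{\{-V^\perp,-V'^\perp\in N_S\}}
\tr\bigl(\adj(H_S)K_S\adj(H_S')K_S\bigr)\Bigm|V_S=V_S'=0\Bigr],
\end{equation}
where $K_S=K_S(x)$ and $p_t(x)=(2\pi)^{-j}\det(I-t^2K_S^2)^{-1/2}$.
Consequently
\[
|\Gamma_S^t(x)|\lesssim\bigl(1-t+\min(|x|^2,1)\bigr)^{-j/2}.
\]
\item[(c)] There is $c_0$ such that $|\Gamma_{S,q}(x)|\le(c_0\psi(x))^q$ for all
$q$ and $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For a unit vector $e$, the measure $(e\cdot\xi)^2\mu(d\xi)$ has mass one,
and its Fourier transform is $e^TK(x)e$. Suppose that $|e^TK(x)e|=1$ for some
$x\ne0$. Then this measure is carried by $\{\xi\cdot x\in\pi\mathbb Z\}$. So
$e^TK(2nx)e=1$ for all $n$, contradicting $\psi\to0$. Hence $\|K(x)\|<1$ for
$x\ne0$. It also follows that
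$\Var(e^TH\theta)=\int(e\cdot\xi)^2(\theta\cdot\xi)^2\,d\mu>0$, since otherwise
$e^TK(\theta)e=1$. The bound near the origin now follows from
$e^TK(x)e=1-\frac12\Var(e^THx)+o(|x|^2)$. Elsewhere it follows from continuity
and $\psi\to0$.

(b) Let $\delta_\e$ be the $\mathcal N(0,\e I)$ density on $E_S$, and put
\[
U^\e(f,x)=\delta_\e(\nabla_Sf(x))\,\ind_{\{-\nabla f(x)^\perp\in N_S\}}
\adj\nabla_S^2f(x).
\]
The gradient and the Hessian at one point are independent, and $\Omega=0$.
Therefore $\E U^\e(f+h,x)=\gamma_S^\e(\nabla h(x))\adj\nabla_S^2h(x)$, where the
Taylor coefficients of $\gamma_S^\e$ tend to those of $\gamma_S$ as $\e\to0$.
By the Cameron--Martin formula, the chaos component $U_q^\e$ of $U^\e$ of order
$q-2$ therefore tends to $U_{S,q}$. Mehler's formula gives
\[
\E\bigl[U^\e(f,0)\otimes U^\e(f^t,x)\bigr]
=\sum_qt^{q-2}\,\E\bigl[U_q^\e(0)\otimes U_q^\e(x)\bigr].
\]
The pair $(V,V')$ is nondegenerate because $t<1$, and $p_t(x)$ is the density of
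$(V_S,V_S')$ at zero. So the left side, contracted with the two copies of $K_S$,
tends to the right side of \eqref{eq:Gamma}.

At $x=0$ the same identity shows that $\sum_qt^{q-2}\E|U_q^\e|^2$ is bounded
uniformly in $\e$, for each $t<1$. This justifies passing to the limit term by
term, and it gives the uniform convergence. Conditioning a centered Gaussian
vector on zero values keeps it centered and lowers its variances. So the
conditional expectation in \eqref{eq:Gamma} is bounded, and the estimate follows
from (a).

(c) The last paragraph, with $t=1/2$, gives $\E|U_{S,q}|^2\lesssim2^q$. The
largest correlation between linear combinations of $(\nabla f,\nabla^2f)$ at $0$
and at $x$ is at most a constant times $\psi(x)$. Correlations in the chaos of
order $q-2$ are bounded by the $(q-2)$-th power of this number \cite{Ar}. The
two factors $K_S$ contribute $\psi(x)^2$.
\end{proof}

\begin{proposition}\label{prop:var}
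Let $\dim S=j\ge1$ and $q_0>j$. For $L\ge1$,
\[
\sum_{q\ge q_0}q^{3/2}\,v_{LS,q}\lesssim L^j\Bigl(1+
\int_{x\in E_S,\ |x|\le L\operatorname{diam}P}\psi(x)^{q_0}\,dx\Bigr).
\]
\end{proposition}

\begin{proof}
The functions $\Gamma_{S,q}$ do not change when $P$ is dilated. Choose $R$ so
that $c_0\psi\le1/2$ for $|x|\ge R$. By Lemma \ref{lem:two}, the absolute value
of $\sum_{q\ge q_0}t^{q-2}\Gamma_{S,q}(x)$ is at most a constant times
$\psi(x)^{q_0}$ for $|x|\ge R$, and a constant times $(1-t+|x|^2)^{-j/2}$ for
$|x|\le R$. By \eqref{eq:v},
\[
\sum_{q\ge q_0}q(q-1)t^{q-2}v_{LS,q}\lesssim
L^j\Bigl(\log\frac2{1-t}+\int\psi^{q_0}\Bigr),
\]
with the last integral as in the statement. Every term on the left is
nonnegative. Integrate against $(1-t)^{-1/2}dt$, and use
$\int_0^1t^{q-2}(1-t)^{-1/2}dt\gtrsim q^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chaos}]
Define $X_q$ by the stated formulas. By Proposition \ref{prop:var}, the series
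$Y=\sum_qX_q$ converges in $L^2$. We have $\Phi(0)=X_0$ and $\Phi_1=\cA_0$. So
for $h\in\mathcal H$, the Cameron--Martin formula gives
\[
\E\bigl[Ye^{I_1(h)-\|h\|^2/2}\bigr]=\sum_q\Phi_q(h)=\Phi(h)
=\E\bigl[X_Pe^{I_1(h)-\|h\|^2/2}\bigr].
\]
The last expectation converges absolutely by Theorem \ref{thm:main}. By
uniqueness of Laplace transforms, $X_P-Y$ has zero conditional expectation given
any finite set of the variables $I_1(h)$. Hence $X_P=Y$. The last assertion of
the theorem holds because $\gamma_P=\vp_d$ is even.
\end{proof}

\section{The Fluctuations of the Euler Integral}\label{sec:clt}

Put $\psi^*(x)=\sup_{|y-x|\le1}\psi(y)$. The local supremum is there to control
$\psi$ on the faces of $P$.

\begin{theorem}\label{thm:clt}
Let $f$ be a non-constant, centered, stationary Gaussian field on $\R^d$ with
$C^2$ paths. Assume that either
\begin{enumerate}
\item[(i)] $\psi^*\in L^{d+1}(\R^d)$, or
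\item[(ii)] $d\ge2$ and $f$ is isotropic.
\end{enumerate}
Then there is $\sigma\in(0,\infty)$ such that, for every compact convex polytope
$P$ with nonempty interior, as $L\to\infty$,
\[
\frac{\Var X_{LP}}{\vol(LP)}\to\sigma^2,\qquad
\frac{X_{LP}-\E X_{LP}}{\sqrt{\vol(LP)}}\to\mathcal N(0,\sigma^2)
\ \text{ in total variation}.
\]
\end{theorem}

The proof also identifies $\sigma$. With the normalization of Section
\ref{sec:chaos}, and under (i),
\[
\sigma^2=\int_0^1(1-t)\int_{\R^d}\Gamma_P^t(x)\,dx\,dt ,
\]
where $\Gamma_P^t$ is given by \eqref{eq:Gamma} and does not depend on $P$. For
$d\ge3$ the mean, which is of order $L$, is negligible beside the fluctuations.

We use the following standard criterion.

\begin{lemma}\label{lem:MS}
Let $Y_L=\sum_{q\ge1}I_q(\theta_{q,L})$, with symmetric kernels. Suppose that
\begin{enumerate}
\item[(a)] $q!\|\theta_{q,L}\|^2\to s_q^2$ for each $q$, and
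$s^2=\sum_qs_q^2>0$;
\item[(b)] $\|\theta_{q,L}\otimes_r\theta_{q,L}\|\to0$ for $1\le r<q$;
\item[(c)] $\sup_L\sum_qq^{3/2}q!\|\theta_{q,L}\|^2<\infty$.
\end{enumerate}
Then $\Var Y_L\to s^2$, and $Y_L\to\mathcal N(0,s^2)$ in total variation.
\end{lemma}

\begin{proof}
The total variation distance is at most
$2s^{-2}\E|s^2-\langle DY_L,-D\mathsf L^{-1}Y_L\rangle|$, where $D$ is the
Malliavin derivative and $\mathsf L$ is the Ornstein--Uhlenbeck generator
\cite[Section 5]{No}. For the sum truncated at order $Q$, conditions (a) and (b)
make the bracket converge in $L^2$ to $\sum_{q\le Q}s_q^2$
\cite[Section 6.2]{NP}. By (c), the remainder is small in $\mathbb D^{1,2}$ for
large $Q$, uniformly in $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
\emph{Step 1: reductions.} Under (ii), $\mu$ is a mixture of uniform measures on
spheres. Let $m$ be the law of the radius under $\mu$, so that
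$\int s^4\,m(ds)<\infty$. Every derivative of the Fourier transform of the
uniform measure on the unit sphere is $O((1+|x|)^{-(d-1)/2})$. Put
$\beta=\min(1,(d-1)/2)$. For $2\le|\alpha|\le4$,
\[
|\partial^\alpha C(x)|\lesssim\int s^{|\alpha|}(1+s|x|)^{-\beta}m(ds)
\le|x|^{-\beta}\int s^{|\alpha|-\beta}m(ds)\lesssim|x|^{-\beta}.
\]
So (ii) implies (i) when $d\ge3$. What remains of (ii) is the \emph{planar
case}, in which $d=2$ and $\psi(x)\lesssim(1+|x|)^{-1/2}$.

In all cases $\psi\to0$. If $\partial_ef$ vanished for some $e\ne0$, then
$K(te)=K(0)\ne0$ for all $t$, which is impossible. So $K(0)$ is positive
definite. We multiply $f$ by a constant and change variables linearly to get
$C(0)=1$ and $K(0)=I$. This preserves the hypotheses and the class of
polytopes. We will apply Lemma \ref{lem:MS} to $L^{-d/2}(X_{LP}-\E X_{LP})$.

\emph{Step 2: the boundary.} The first chaos has variance at most one. Let $S$
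have dimension $1\le j<d$. Under (i) we have $\psi\in L^{d+1}(E_S)$. By
Proposition \ref{prop:var} with $q_0=j+1$, and by H\"older's inequality,
\[
\sum_qq^{3/2}v_{LS,q}\lesssim L^{j+j(d-j)/(d+1)}=o(L^d).
\]
In the planar case the bound is $O(L\log L)=o(L^2)$. Thus for each $q\ge2$ the
symmetric kernel $\Theta_q$ of $X_{LP}$ differs by $o(L^{d/2})$ in norm from
$\Theta_{LP,q}$. The same then holds with $\Theta_{LP,q}$ replaced by its
symmetrization $\widetilde\Theta_{LP,q}$.

\emph{Step 3: the interior.} Let $q_0=d+1$ under (i), and $q_0=5$ in the planar
case. Then $\psi\in L^{q_0}$. For $q<q_0$ we have $\Theta_{LP,q}=0$, except for
$q=3$ in the planar case. That term is treated in Lemma \ref{lem:planar} below.
Condition (c) now follows from Proposition \ref{prop:var}.

Let $q\ge q_0$. By \eqref{eq:v} and Lemma \ref{lem:two}(c),
\[
\frac{v_{LP,q}}{\vol(LP)}\to\sigma_q^2:=\frac1{q(q-1)}\int_{\R^d}\Gamma_{P,q}.
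\]
The kernel $\widetilde\Theta_{LP,q}$ is the integral over $x\in LP$ of a fixed
combination of $q$-fold tensor products. The factors represent first and second
derivatives at $x$. Hence
\begin{multline*}
\|\widetilde\Theta_{LP,q}\otimes_r\widetilde\Theta_{LP,q}\|^2\\
\lesssim\int_{(LP)^4}\psi(x_1-x_2)^r\psi(x_3-x_4)^r
\psi(x_1-x_3)^{q-r}\psi(x_2-x_4)^{q-r}\,dx .
\end{multline*}
Apply $a^rb^{q-r}\le a^q+b^q$ to the two factors that contain $x_1$. The integral
is then at most a constant times $L^d\int_B\psi^r\int_B\psi^{q-r}$, where $B$ is
the ball of radius $L\operatorname{diam}P$. Since $\psi\in L^q$, H\"older's
inequality outside a large fixed ball gives $\int_B\psi^r=o(L^{d(1-r/q)})$. The
product is therefore $o(L^{2d})$, which is condition (b).

Finally, $\sigma^2=\sum_q\sigma_q^2$ is positive. This follows from Lemma
\ref{lem:planar} in the planar case, and from Lemma \ref{lem:pos} under (i).
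\end{proof}

\subsection{The Third Chaos in the Plane}

The bound $\psi\lesssim|x|^{-1/2}$ does not make $\psi^3$ integrable, so here we
work in frequency space. A related difficulty, for the third Hermite polynomial
of a random wave, was overcome by Grotto \cite{Gr}. Our kernel vanishes on
degenerate triangles, and this lets us treat all radial spectra at once.

Let $\Ar(a,b,c)$ be the area of the triangle with sides $a,b,c$, and zero if
there is no such triangle.

\begin{lemma}\label{lem:planar}
Let $d=2$, and let $f$ be isotropic and normalized. Then the contractions of
$L^{-1}\widetilde\Theta_{LP,3}$ tend to zero, and
\[
\frac{3!\,\|\widetilde\Theta_{LP,3}\|^2}{\vol(LP)}\to
\sigma_3^2:=\frac2{3\pi^2}\iiint\Ar(a,b,c)^3\,m(da)\,m(db)\,m(dc)\in(0,\infty).
\]
\end{lemma}

\begin{proof}
Identify the complexification of $\mathcal H$ with $L^2(\mu)$. Put
$\lambda=\xi_1+\xi_2+\xi_3$ and $\Delta=\xi_2\wedge\xi_3$. For a function $\phi$
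let $\hat\phi_L(\lambda)=\int e^{i\lambda\cdot x}\phi(x/L)\,dx$. By
\eqref{eq:chaos},
\[
\widetilde\Theta_{LP,3}=-\frac1{12\pi}T_L(\ind_P),\qquad
T_L(\phi):=\widetilde A\,\hat\phi_L(\lambda),
\]
where $\widetilde A$ is the symmetrization of
$A=(\xi_1\wedge\xi_3)(\xi_2\wedge\xi_3)$. This kernel vanishes if some $\xi_i$ is
zero. So we may delete any atom of $\mu$ at the origin, after which $\mu$ has no
atoms.

Let $\xi_2$ and $\xi_3$ be independent and uniform on circles of radii $a$ and
$b$. In angular coordinates, the map $(\xi_2,\xi_3)\mapsto z=\xi_2+\xi_3$ is
two-to-one onto an annulus, with Jacobian $|\Delta|=2\Ar(a,b,|z|)$. So the image
of their law, weighted by $|\Delta|$, has density $1/(2\pi^2)$ on this annulus.
This has two consequences.

First, take a weight of the form $|\xi_i\wedge\xi_l|$ times a monomial in the
lengths $|\xi_1|,|\xi_2|,|\xi_3|$, of degree at most four in each. The image
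under $\lambda$ of $\mu^{\otimes3}$ with this weight has a bounded density.
Since $A^2\le|\Delta|\,|\xi_1|^2|\xi_2||\xi_3|^3$, Plancherel's theorem gives
\begin{equation}\label{eq:L2}
\|T_L(\phi)\|\lesssim L\|\phi\|_2 .
\end{equation}
Second, the image of $\Delta^4\mu^{\otimes2}$ under $\xi_2+\xi_3$ has the
bounded continuous density
\[
\varrho(z)=\frac4{\pi^2}\iint\Ar(a,b,|z|)^3\,m(da)\,m(db).
\]

Now let $\phi$ be smooth with compact support. The three terms in $\widetilde A$
are
\begin{align*}
A&=-\Delta^2+(\lambda\wedge\xi_3)\Delta,\\
(\xi_1\wedge\xi_2)(\xi_3\wedge\xi_2)&=-\Delta^2-(\lambda\wedge\xi_2)\Delta,\\
(\xi_2\wedge\xi_1)(\xi_3\wedge\xi_1)&=A+(\lambda\wedge\xi_2)(\xi_1\wedge\xi_3).
\end{align*}
Let $T_L'=-\Delta^2\hat\phi_L(\lambda)$. The first consequence above gives
\[
\|T_L(\phi)-T_L'\|^2\lesssim\int|\lambda|^2|\hat\phi_L(\lambda)|^2\,d\lambda=O(1).
\]
The second gives
\[
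L^{-2}\|T_L'\|^2=L^{-2}\int|\hat\phi_L|^2\,(\varrho*\mu)\,d\lambda
\to(2\pi)^2\|\phi\|_2^2\int\varrho\,d\mu .
\]
Regard $T_L'$ as an operator from $L^2(\mu)$ to $L^2(\mu^{\otimes2})$, acting
through the variable $\xi_1$. By the Cauchy--Schwarz inequality,
\[
\|T_L'\|_{\mathrm{op}}^2\le\|\varrho\|_\infty\,\|\hat\phi_L\|_1\,
\sup_z\int|\hat\phi_L(\xi+z)|\,\mu(d\xi).
\]
Here $\|\hat\phi_L\|_1$ does not depend on $L$. The supremum is $o(L^2)$, because
$\hat\phi_L=L^2\hat\phi_1(L\,\cdot)$ and $\mu$ has no atoms. So
$\|T_L(\phi)\|_{\mathrm{op}}=o(L)$.

By \eqref{eq:L2}, both limits extend to $\phi=\ind_P$. The first gives
$\sigma_3^2=\frac16\int\varrho\,d\mu$, as claimed. The second gives the statement
on contractions, since for a symmetric kernel $T$ of order three
\[
\|T\otimes_1T\|=\|T\otimes_2T\|\le\|T\|_{\mathrm{op}}\|T\| .
\]
Finally, $m$ has a point $a>0$ in its support, and $\Ar$ is positive near
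$(a,a,a)$. So $\sigma_3>0$.
\end{proof}

\subsection{Positivity of the Variance}

Without isotropy, the leading term $\sigma_{d+1}^2$ can vanish. We show instead
that the high order terms cannot all vanish.

\begin{lemma}\label{lem:pos}
Under (i), $\sum_qq(q-1)\sigma_q^2=\infty$.
\end{lemma}

\begin{proof}
We have $\sum_qq(q-1)t^{q-2}\sigma_q^2=\int_{\R^d}\Gamma_P^t$. We show that this
integral tends to infinity as $t\to1$. By Lemma \ref{lem:two}, the part over
$|x|\ge\delta$ stays bounded for each $\delta>0$.

Write \eqref{eq:Gamma} as $\Gamma_P^t(x)=p_t(x)\,e_t(x)$. Near $(t,x)=(1,0)$ we
have $p_t(x)\asymp(1-t+|x|^2)^{-d/2}$. As $(t,x)\to(1,0)$, we have $K(x)\to I$
and $H'-H\to0$ in $L^2$. The latter remains true after conditioning, which only
lowers variances. Hence, with the Hilbert--Schmidt norm,
\begin{equation}\label{eq:et}
e_t(x)=\E\bigl[|\adj H|^2\bigm|V=V'=0\bigr]+o(1).
\end{equation}

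Suppose in addition that $(1-t)/|x|^2\to0$ and $x/|x|\to\theta$. Then
$(V'-tV)/|x|\to H\theta$ in $L^2$. The vector $(V,H\theta)$ is nondegenerate by
Lemma \ref{lem:two}(a), and $V$ is independent of $H$. So
\[
e_t(x)\to e(\theta):=\E\bigl[|\adj H|^2\bigm|H\theta=0\bigr],
\]
and $e$ is continuous.

The support of the law of $H$ is the linear span of the matrices $\xi\xi^T$ with
$\xi\in\operatorname{supp}\mu$. Choose linearly independent
$\xi_1,\dots,\xi_{d-1}$ in $\operatorname{supp}\mu$, and a unit vector $\theta$
orthogonal to them. The matrix $\sum_i\xi_i\xi_i^T$ lies in the support of the
law of $H$ given $H\theta=0$, and its adjugate is nonzero. Thus $e(\theta)>0$.

It follows that there are an open cone about $\theta$ and constants
$c,N,\delta_0>0$ such that $e_t(x)\ge c$ for all $x$ in the cone with
$N\sqrt{1-t}\le|x|\le\delta_0$. By \eqref{eq:et}, we also have
$e_t(x)\ge-\e(\delta)$ whenever $|x|\le\delta$ and $1-t\le\delta$, where
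$\e(\delta)\to0$ as $\delta\to0$. So for $\delta\le\delta_0$ and $t$ near $1$,
\[
\int_{|x|\le\delta}\Gamma_P^t\ge\bigl(c_1-c_2\,\e(\delta)\bigr)\log\frac1{1-t}-O_\delta(1),
\]
with $c_1,c_2>0$ independent of $\delta$. Take $\delta$ small and let $t\to1$.
\end{proof}

\subsection{Optimality of the Exponent}

Long range dependence is known to produce non-Gaussian limits \cite{DM}. For the
Euler integral it does so when it sits at $d+1$ frequencies that sum to zero.

\begin{theorem}\label{thm:sharp}
Let $d\ge1$ and $0<\beta<d/(d+1)$. There is a smooth stationary Gaussian field
with $|C(x)|+\psi^*(x)\lesssim(1+|x|)^{-\beta}$ such that, for every $P$,
\[
\Var X_{LP}\asymp L^{2d-(d+1)\beta},
\]
and no subsequence of the standardized variables $X_{LP}$, $L\to\infty$, has a
Gaussian limit. Thus $L^{d+1}$ in (i) cannot be replaced by $L^p$ for any
$p>d+1$, and (ii) is false for $d=1$.
\end{theorem}

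\begin{proof}
Let $z_0,\dots,z_d$ be the vertices of a regular simplex centered at the origin,
with $|z_i|^2=d(1-\beta)$. Put
\[
h_0(x)=\sum_i\cos(z_i\cdot x),\qquad
C(x)=\frac{(1+|x|^2)^{-\beta/2}\,h_0(x)}{d+1}.
\]
The function $(1+|x|^2)^{-\beta/2}$ has a positive spectral density, of order
$|\xi|^{\beta-d}$ near zero. So $C$ is a covariance, and its spectral density is
at least a constant times $|\xi\mp z_i|^{\beta-d}$ near $\pm z_i$. It satisfies
$C(0)=1$, $K(0)=I$ and the decay bound.

Put $a_L=L^{d-(d+1)\beta/2}$, so that $L^d=o(a_L^2)$. By Proposition
\ref{prop:var}, the component $X_{d+1}$ of $X_{LP}$ has variance $O(a_L^2)$. The
same proposition, applied with $q_0=j+1$ on proper faces and with $q_0=d+2$ in
the interior, shows that all the other components together have variance
$o(a_L^2)$.

Choose a real Schwartz function $\phi$, positive on $P$, whose Fourier transform
has compact support. Let $h_L(x)=\phi(x/L)h_0(x)$. On the support of its Fourier
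transform, the spectral density is at least a constant times $L^{d-\beta}$.
Since $\|h_L\|_2^2\lesssim L^d$, we get $\|h_L\|_{\mathcal H}^2\lesssim L^\beta$.
The identity $D\Phi(h)[h]=\cA_h(h)$ gives
\[
\langle\Theta_{d+1},h_L^{\otimes(d+1)}\rangle
=\frac{(2\pi)^{-d/2}}{d+1}\int_{LP}\phi(x/L)^{d+1}\,h_0\det\nabla^2h_0\,dx+O(L^{d-1}).
\]
By the Cauchy--Binet formula, $(-1)^d\det\nabla^2h_0$ is a positive combination
of the products $\prod_{l\ne i}\cos(z_l\cdot x)$. Every product of cosines has a
nonnegative mean value. The product $\prod_l\cos(z_l\cdot x)$ has a positive
one, because $\sum_lz_l=0$. So the right side has exact order $L^d$.

Let $w=h_L/\|h_L\|_{\mathcal H}$. We have shown that
$|\langle\Theta_{d+1},w^{\otimes(d+1)}\rangle|\gtrsim a_L$. This gives the lower
bound on the variance. It also gives
\[
\|\Theta_{d+1}\otimes_d\Theta_{d+1}\|\ge
\langle\Theta_{d+1},w^{\otimes(d+1)}\rangle^2\gtrsim a_L^2 .
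\]
By hypercontractivity, any limit in law of the standardized $X_{d+1}$ has mean
zero and variance one. By the fourth moment theorem
\cite[Theorem 5.2.7]{NP}, it can be standard Gaussian only if the normalized
contractions tend to zero, and they do not. For the last assertion, choose
$d/p<\beta<d/(d+1)$, and note that every stationary field on $\R$ is isotropic.
\end{proof}

\section{The Persistent Homology of Gaussian Random Fields}

Consider the barcode of the sublevel sets of $f$ on $LP$, truncated at the
maximum $f_{\max}$ of $f$ over $LP$. Its Euler characteristic
$\chi(PH_*(f,f_{\max}))$ was defined in \cite{BB} as the sum of the lengths of
the bars, with signs given by their homological degrees. The barcode is almost
surely finite, because Step 1 in the proof of Theorem \ref{thm:main} shows that
$f$ is a stratified Morse function on $LP$.

\begin{corollary}
Under either hypothesis of Theorem \ref{thm:clt}, and with the same $\sigma$,
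\[
\frac{\chi(PH_*(f,f_{\max}))-\E\chi(PH_*(f,f_{\max}))}{\sqrt{\vol(LP)}}
\longrightarrow\mathcal N(0,\sigma^2)
\]
in distribution, and the variance of the left side tends to $\sigma^2$.
\end{corollary}

\begin{proof}
By \cite[Proposition 6.2]{BB}, $\chi(PH_*(f,f_{\max}))=f_{\max}-X_{LP}$. The
Gaussian Poincar\'e inequality gives $\Var f_{\max}\le C(0)$ for all $L$. Now
apply Theorem \ref{thm:clt}.
\end{proof}

\end{document}
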